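# The Broadhurst–Roberts conjecture at the prime 2, and the functional equation of Airy moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local Galois representations at every prime of the motives attached to even symmetric power moments of Kloosterman sums and of cubic (Airy) sums. Both families are semistable everywhere. For Kloosterman sums this proves the conductor and sign conjectured by Broadhurst and Roberts, which Fresán, Sabbah and Yu left open. For Airy sums it gives the analogous explicit functional equation. At the wild prime 2 we replace the Picard–Lefschetz formula by a stationary phase computation at one point of the Berkovich line.

## 1. Introduction

Throughout, $k\ge 6$ is even. Put $\delta=1$ if $4\mid k$ and $\delta=0$ otherwise. Frobenius means geometric Frobenius, and compatible systems are taken up to semisimplification.

### 1.1. The motives

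Let $\mathrm{Kl}_2$ be the Kloosterman sheaf on $\mathbb G_{m,\mathbb F_p}$, and put
$$m_k(p)=\sum_{z\in\mathbb F_p^\times}\operatorname{tr}(\mathrm{Frob}_z\mid \operatorname{Sym}^k\mathrm{Kl}_2).$$
Yun [Y] and Fresán–Sabbah–Yu [FSY] constructed a compatible system $M_k^{\rm Kl}$ over $\mathbb Q$ whose Frobenius trace at $p>k/2$ is $-m_k(p)-1-\delta p^{k/2}$.

For Airy moments, let $e_i$ be the elementary symmetric polynomials in $x_1,\dots,x_k$, and put
$$W=W_k=\{e_1=e_3=0\}\subset\mathbb P^{k-1}_{\mathbb Z}.$$
Let $\widetilde W$ be the blow-up of the nodes of $W_{\mathbb Q}$. Define
$$M_k^{\rm Ai}=H^{k-3}(\widetilde W_{\overline{\mathbb Q}},\mathbb Q_\ell)^{\rm sgn}(-2),$$
where sgn denotes the sign component for $S_k$. This is the classical part of the Airy moment motive of Sabbah–Yu [SY], denoted $M'_k$ by Chuang [C]. Its Frobenius traces are given by the symmetric power moments of the sums $\sum_x\psi(ux^3+vx)$; see §6.

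Both systems are symplectic and pure of weight $k+1$. Their Hodge types are $(2j,k+1-2j)$ for $j\in J$ and the conjugate types, each occurring once, where
$$J^{\rm Kl}=\{j\in\mathbb Z:0<j<k/4\},\qquad J^{\rm Ai}=\{j\in\mathbb Z:k/6<j<k/4\}.$$

### 1.2. Previous results

Broadhurst and Roberts predicted the exact functional equation of the Kloosterman moment $L$-functions; see [Br] and [FSY, §1.1]. For odd exponents it is proved in [FSY]. For even $k$, [FSY] proves a functional equation in which the conductor exponent at 2, the Euler factor at 2 and the sign are undetermined. The conjecture says that the exponent is $\lfloor k/6\rfloor$ and that the sign is $(-1)^{t_k}$, where
$$t_k=\Big\lfloor\frac k8\Big\rfloor+\sum_{p\equiv1\,(4)}\Big\lfloor\frac k{2p}\Big\rfloor+\sum_{p\equiv3\,(4)}\Big\lfloor\frac k{4p}\Big\rfloor+\mathbf 1_{8\mid k}.\tag{1}$$
This was known for $k\le8$ through modularity. The recent paper [LTY] reviews the state of the problem.

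For Airy moments, the Hodge numbers are due to [SY]. Livné [L] related the case $k=10$ to a newform of weight 4 and level 10. Chuang [C] proved a Picard–Lefschetz formula for tame diagonal singularities and computed the vanishing cycles at $p\ge5$. For even $k$ his results do not cover $p=2$ or $p=3$.

### 1.3. New results

Write $\langle x\rangle$ for the unramified character of the Weil group of $\mathbb Q_p$ sending Frobenius to $x$. Let $\mathrm{St}_p^\pm$ be the Weil–Deligne representation $\langle\pm p^{k/2}\rangle\oplus\langle\pm p^{k/2+1}\rangle$ with $N\neq0$. Define $h_k$ by
$$\sum_k h_kT^k=\frac{1+T^{30}}{(1-T^{12})(1-T^{20})}.$$

**Theorem A.** *Let $M$ be $M_k^{\rm Kl}$ or $M_k^{\rm Ai}$. At every prime $p$, the Frobenius-semisimple Weil–Deligne representation of $M$ is*
$$P_p\oplus(\mathrm{St}_p^+)^{n_p^+}\oplus(\mathrm{St}_p^-)^{n_p-n_p^+},$$
*where $P_p$ is unramified of weight $k+1$ with $N=0$, and the multiplicities are as follows.*

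| Case | $n_p$ | $n_p^+$ |
|---|---|---|
| Kloosterman, $p=2$ | $\lfloor k/6\rfloor$ | $\lfloor k/8\rfloor$ |
| Airy, $p=2$ | $\#J^{\rm Ai}$ | $\#J^{\rm Ai}$ |
| Airy, $p=3$ | $\lfloor k/18\rfloor$ | $\lfloor k/36\rfloor$ |
| Airy, $p=5$ | $\lfloor k/10\rfloor-h_k$ | $\lfloor k/10\rfloor-h_k$ |
| other cases, $p\equiv1 \pmod 4$ | $\lfloor k/2p\rfloor$ | $\lfloor k/2p\rfloor$ |
| other cases, $p\equiv3 \pmod 4$ | $\lfloor k/2p\rfloor$ | $\lfloor k/4p\rfloor$ |

*Up to semisimplification, $P_p=H^1_{\rm mid}(\mathbb G_{m,\overline{\mathbb F}_p},\operatorname{Sym}^k\mathrm{Kl}_2)$ in the Kloosterman case. In the Airy case $P_2=0$, and for odd $p$ it is the weight $k+1$ part of $H^{k-3}(W_{\overline{\mathbb F}_p})^{\rm sgn}(-2)$.*

The first three rows are new. The others are essentially contained in [FSY] and [C]; we include their short proofs.

**Theorem B.** *Put $\mathfrak N=\prod_pp^{n_p}$, $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$, and*
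$$F_p(T)=(1-p^{k/2}T)^{n_p^+}(1+p^{k/2}T)^{n_p-n_p^+}\det(1-T\,\mathrm{Frob}\mid P_p).$$
*The function*
$$\Lambda(s)=\mathfrak N^{s/2}\prod_{j\in J}\Gamma_{\mathbb C}(s-2j)\prod_pF_p(p^{-s})^{-1}$$
*is meromorphic on $\mathbb C$ and satisfies*
$$\Lambda(s)=(-1)^{\delta\cdot\#J+\sum_pn_p^+}\,\Lambda(k+2-s).$$
*For $M_k^{\rm Kl}$ the conductor exponent at 2 is $\lfloor k/6\rfloor$ and the sign is $(-1)^{t_k}$. Thus the functional equation conjectured by Broadhurst and Roberts holds for every even $k$.*

For Kloosterman moments with $k=6,8$ we recover the known level 6. For Airy moments with $k=10$ we recover Livné's level 10. We do not prove that $\Lambda$ is entire, and we do not treat odd Airy moments or the non-classical Airy summand.

### 1.4. Method

In characteristic 2 the hypersurface underlying $M_k^{\rm Kl}$ has a wild singularity with Milnor number $2^k$. We avoid computing its vanishing cycles. By purity, it is enough to construct sufficiently many classes of weight $k$; a dimension count then determines the representation.

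We construct these classes from Ramero's analytic exponential sheaf [R], which gives a rank two local system on the 2-adic Berkovich torus. At a suitable point its arithmetic monodromy lies in a binary dihedral group of order 16 (Proposition 7). The invariants of that group give the required classes.

## 2. Preliminaries

### 2.1. Purity

We use the following theorem of Patrikis–Taylor [PT, Theorem A and Corollary 2.2]. Suppose a weakly compatible system over $\mathbb Q$ is pure of weight $w$, has distinct Hodge–Tate numbers, and is symplectic with odd multiplier. Then:

* its Frobenius-semisimple Weil–Deligne representation $(\rho_p,N)$ at each $p$ is defined over $\overline{\mathbb Q}$ and is independent of $\ell$;
* $N^i$ maps the weight $w+i$ part of $\rho_p$ isomorphically onto the weight $w-i$ part;
* its completed $L$-function is meromorphic and satisfies the standard functional equation.

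This applies to $M_k^{\rm Kl}$ by [FSY], and to $M_k^{\rm Ai}$ by §6.1 below.

**Lemma 1.** *Suppose $\rho_p$ contains $P\oplus\langle p^{k/2}\rangle^{n^+}\oplus\langle-p^{k/2}\rangle^{n^-}$, where $P$ is unramified of weight $k+1$ and $\dim P+2n^++2n^-=\dim M$. Then*
$$(\rho_p,N)=P\oplus(\mathrm{St}_p^+)^{n^+}\oplus(\mathrm{St}_p^-)^{n^-}.$$

*Proof.* By purity, each copy of $\langle\pm p^{k/2}\rangle$ is the image under $N$ of a copy of $\langle\pm p^{k/2+1}\rangle$. Together with $P$, these exhaust the dimension. ∎

### 2.2. Binary polyhedral groups

Let $\widetilde D_n\subset\mathrm{SL}_2$ be the binary dihedral group of order $4n$. Let $\widetilde A_4$ and $\widetilde S_4$ be the binary tetrahedral and octahedral groups. Counting monomials gives
$$\dim(\operatorname{Sym}^k)^{\widetilde D_n}=\lfloor k/2n\rfloor+\delta.$$

Let $a,b,c$ be the multiplicities in $\operatorname{Sym}^k$ of the trivial, sign and two-dimensional irreducible representations of $\widetilde S_4/\widetilde D_2=S_3$. The invariants of $\widetilde A_4$ have dimension $a+b$, and
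$$a+b+2c=\lfloor k/4\rfloor+\delta,\qquad a+c=\lfloor k/8\rfloor+\delta,\qquad a+b+c=\lfloor k/6\rfloor+\delta.\tag{2}$$
The first two identities count the invariants of $\widetilde D_2$ and $\widetilde D_4$. For the third, let $\tau_j$ be the trace on $\operatorname{Sym}^k$ of an element of projective order $j$. Then
$$\frac{\tau_1+3\tau_2}4+\frac{\tau_1+3\tau_2+8\tau_3}{12}=2\cdot\frac{\tau_1+3\tau_2+2\tau_3}6,$$
and these three fractions count the invariants of $\widetilde D_2$, $\widetilde A_4$ and $\widetilde D_3$. The same dimensions hold in characteristic $\ell>k$.

## 3. The 2-adic exponential sheaf

Fix a prime $\ell\equiv9\pmod{16}$ with $\ell>\max(k,18)$, and put $E=\overline{\mathbb F}_\ell$. The 2-Sylow subgroup of $\mathbb F_\ell^\times$ is $\mu_8$, and $\sqrt2\in\mathbb F_\ell$.

Let $C=\mathbb C_2$, with $|2|=1/2$. In §§3–4, spaces are Berkovich spaces over $C$ or over a complete algebraically closed extension of $C$. Sheaves are étale sheaves of $E$-vector spaces.

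We use the formalism of compact supports from [Be]: base change, localization, the projection and Künneth formulas, and comparison with algebraic cohomology. An open disc or affine line has $R\Gamma_c=E(-1)[-2]$.

### 3.1. Basic properties

The homomorphism $w\mapsto s=\frac12\log w$ makes $\{|w-1|<1\}$ a $\mu_{2^\infty}$-torsor over $\mathbb A^1$. Pushing out by an injective character $\mu_{2^\infty}(C)\to E^\times$ gives Ramero's rank one sheaf $\mathcal L$. Over $|s|<2^n$ the torsor is induced from the $\mu_{2^n}$-torsor
$$T_n:\quad w^{2^n}=\exp(2^{n+1}s).$$
Write $\mathcal L(f)=f^*\mathcal L$. Then $\mathcal L(f+f')=\mathcal L(f)\otimes\mathcal L(f')$, and $\mathcal L(f)$ is trivial if $|f|<1$ everywhere.

**Lemma 2 (averaging).** *Let $D$ be an analytic group whose underlying space is an open disc. Suppose $D$ acts on $Z$, and let $\mathcal F$ be a sheaf on $Z$. If $R\Gamma_c(D,o_y^*\mathcal F)=0$ for the orbit map $o_y$ of every geometric point $y$ of $Z$, then $R\Gamma_c(Z,\mathcal F)=0$.*

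*Proof.* Consider $\mathrm{act},\mathrm{pr}:D\times Z\to Z$. The action map is a trivial fibration in open discs, so
$$R\Gamma_c(D\times Z,\mathrm{act}^*\mathcal F)=R\Gamma_c(Z,\mathcal F)(-1)[-2].$$
The hypothesis and base change give $R\mathrm{pr}_!\,\mathrm{act}^*\mathcal F=0$. ∎

**Lemma 3.**

1. *$R\Gamma_c(\{|s|<R\},\mathcal L)=0$ for $1<R\le\infty$.*
2. *$\mathcal L(v^2)\cong\mathcal L(v)$ on the disc $|v|<2^{1/4}$.*
3. *Let $\pi$ be the projection of a line bundle, and let $f$ be a function linear on its fibres. Let $i$ be the inclusion of the locus in the base over which $f$ vanishes identically. Then canonically $R\pi_!\mathcal L(f)=i_*E(-1)[-2]$.*

*Proof.* (1) For $1<R\le2$, the double cover $T_1$ of $\{|s|<R\}$ is
$$\{|w^2-1|<R/4\}=\{|w-1|<\sqrt R/2\}.$$
This is an open disc, so it has the same cohomology as its base. Hence $\mathcal L$ contributes nothing. For $R>2$, apply Lemma 2 to translations by the open disc of radius 2.

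(2) The section $w=1+2v$ trivializes $\mathcal L(\frac12\log(1+2v))$. We have
$$\tfrac12\log(1+2v)=v-v^2+\sum_{n\ge3}(-2)^{n-1}v^n/n.$$
The last sum has absolute value less than 1, because $n-1-\operatorname{ord}_2n\ge n/4$ for $n\ge3$.

(3) By (1), restriction to the fibres over that locus is an isomorphism on all stalks. ∎

### 3.2. The Galois action

Let $\Gamma=\operatorname{Gal}(\overline{\mathbb Q}_2/\mathbb Q_2)$, with cyclotomic character $\kappa:\Gamma\to\mathbb Z_2^\times$. Suppose a space defined over $\mathbb Q_2$ has an action of the abstract group $\mathbb Z_2^\times$. Its base change to $C$ then has a *twisted action* of $\Gamma$, given on $C$-points by
$$x\mapsto\kappa(\sigma)^{-1}\cdot\sigma(x).$$

Let $u\in\mathbb Z_2^\times$ act by $w\mapsto w^u$ and $s\mapsto us$. The twisted action on $\{|w-1|<1\}$ is by group automorphisms fixing $\mu_{2^\infty}$ pointwise. It preserves each $T_n$, and it makes $\mathcal L$ a $\Gamma$-equivariant sheaf.

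Consequently, if $f$ is defined over $\mathbb Q_2$ and $f(u\cdot x)=uf(x)$, then $\mathcal L(f)$ is $\Gamma$-equivariant. It is equivariantly trivial on $\{f=0\}$. When $\mathbb Z_2^\times$ acts trivially, the twisted action is the usual Galois action.

### 3.3. Kloosterman and Airy sheaves

Consider the following functions of a fibre coordinate $x$ and a parameter.

| Function | Fibre | Parameter | Action of $u$ |
|---|---|---|---|
| $x+z/x$ | $\mathbb G_m$ | $z\in\mathbb G_m$ | $(ux,u^2z)$ |
| $x^3/z-3x$ | $\mathbb A^1$ | $z\in\mathbb G_m$ | $(ux,u^2z)$ |
| $x^3-3\lambda x$ | $\mathbb A^1$ | $\lambda\in\mathbb A^1$ | $(u^{1/3}x,u^{2/3}\lambda)$ |

Cube roots exist and are unique in $\mathbb Z_2^\times$. Let $\pi$ be the projection to the parameter. Denote the three sheaves $R^1\pi_!\mathcal L(f)$ by $\mathcal K^{\rm Kl}$, $\mathcal K^{\rm Ai}$ and $\mathcal A$.

The group $\mu_3$ acts on the third family by $(\zeta x,\zeta^{-1}\lambda)$. Over $\lambda\neq0$ its quotient is the second family, through $(x,\lambda)\mapsto(\lambda x,\lambda^3)$.

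**Lemma 4.** *In each case $R\pi_!\mathcal L(f)$ is concentrated in degree one. There it is locally constant of rank two, with determinant $E(-1)$, equivariantly for all the actions above.*

*Proof.* By Künneth, the $S_2$-invariants of $(R\pi_!\mathcal L(f))^{\otimes2}$ are computed on the symmetric square of the fibre. In the coordinates $e_1=x_1+x_2$ and $e_2=x_1x_2$, the function $f(x_1)+f(x_2)$ is respectively
$$e_1(1+z/e_2),\qquad -3e_1(e_2+z-e_1^2/3)/z,\qquad -3e_1(e_2+\lambda-e_1^2/3).$$
Apply Lemma 3(3), with fibre coordinate $e_1$ in the first case and the bracketed expression in the other two. The locus $e_2=-z$, respectively $e_1=0$, maps isomorphically to the parameter space. So the invariants are $E(-1)[-2]$.

By the Koszul sign rule, the symmetric squares of $R^0\pi_!$ and $R^2\pi_!$ vanish, and $\bigwedge^2R^1\pi_!=E(-1)$. Thus only $R^1\pi_!$ is nonzero, and its stalks have dimension two.

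Take two local sections forming a basis at one geometric point. Their wedge is a locally constant section of $E(-1)$, so they form a basis nearby. ∎

### 3.4. Constructing cohomology classes

If $R\notin2^{\mathbb Q}$, the circle of radius $R$ in the Berkovich line consists of a single point $\xi$. The twisted actions above fix it.

**Lemma 5.** *Let $\mathcal F$ be an equivariant locally constant sheaf on $X=\mathbb G_m$ or $\mathbb A^1$. There is an equivariant map*
$$\partial:H^0(\xi,\mathcal F)\to H^1_c(X,\mathcal F).$$
*It is injective for $X=\mathbb G_m$. For $X=\mathbb A^1$, its kernel consists of the sections that extend to the closed disc of radius $R$.*

*Proof.* Let $X_-$ and $X_+$ be the closed parts of $X$ of radius at most $R$ and at least $R$. They meet in $\xi$. Mayer–Vietoris gives an exact sequence
$$H^0_c(X_-,\mathcal F)\oplus H^0_c(X_+,\mathcal F)\to H^0(\xi,\mathcal F)\to H^1_c(X,\mathcal F).$$
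A locally constant sheaf on a connected noncompact space has no nonzero section with compact support. ∎

The next lemma returns us to characteristic zero coefficients.

**Lemma 6.** *Let $X/\mathbb Q$ be a variety with a finite group action, and let $\chi$ be a character with values $\pm1$. Suppose the semisimplified restriction $\rho$ of $H^i_c(X_{\overline{\mathbb Q}},\overline{\mathbb Q}_\ell)^\chi$ to the Weil group of $\mathbb Q_2$ is defined over $\overline{\mathbb Q}$ and is independent of $\ell\ne2$. Fix $j\in\mathbb Z$. For almost all $\ell$, the multiplicity of $\langle2^j\rangle$ in $\rho$ equals its Jordan–Hölder multiplicity in $H^i_c(X_C^{\rm an},E)^\chi$.*

*Proof.* For almost all $\ell$ the integral cohomology has no $\ell$-torsion and the projector is $\ell$-integral. The second representation then has the same constituents as the reduction of $\rho$.

Exclude also the primes dividing the order of the image of inertia under $\rho$. Finally, exclude those at which $2^j$ becomes congruent to a different Frobenius eigenvalue on the inertia invariants. ∎

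## 4. Dihedral monodromy at one point

Fix a real number $r\notin2^{\mathbb Q}$ with
$$2^{7/2}<r<16.$$
Let $\xi$ be the point $|z|=r^2$. Let $\mathcal K$ be $\mathcal K^{\rm Kl}$ or $\mathcal K^{\rm Ai}$, and let $V$ be its geometric stalk at $\xi$.

**Proposition 7.** *There is a subgroup $\widetilde D_4\subset\mathrm{SL}(V)$ with the following property. For every even $j<\ell$,*
$$(\operatorname{Sym}^jV)^{\widetilde D_4}\subset H^0(\xi,\operatorname{Sym}^j\mathcal K),$$
*and the Weil group of $\mathbb Q_2$ acts on this subspace by $\langle2^{j/2}\rangle$.*

*Proof.* The completed residue field $\mathcal H(\xi)$ has residue field $\overline{\mathbb F}_2$ and value group $2^{\mathbb Q}|z|^{\mathbb Z}$. Let $C'$ be its completed algebraic closure, and let $Y$ be the fibre over $C'$. Thus $V=H^1_c(Y,\mathcal L(f))$.

Choose $t\in C'$ with $t^2=z$, so that $|t|=r$. Putting $x=ty$ gives $f=tg(y)$, where
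$$g=y+y^{-1}\qquad\text{or}\qquad g=y^3-3y.$$
Let
$$\Omega=\{|y-1|<1\}=\{|x^2/z-1|<1\}.$$
On $\Omega$, the function $g$ is a power series in $y-1$ with integer coefficients. Moreover $g''/2$, which equals $y^{-3}$ or $3y$, has absolute value 1. We also have $g^2-4=\omega\,g'^2$, where $\omega=y^2$ or $(y^2-4)/9$ has absolute value 1.

**Step 1: two regions.** Put
$$Q(s)=s^2+s/2-4z.$$
Its roots $s_\pm$ have absolute value $r/2$. Since $(s_+-s_-)^2=\frac14+16z$ and $r>8$, they are at distance $r/4$. Therefore
$$\{|Q(s)|<r^2/16\}=U_+\sqcup U_-,\qquad U_\pm=\{|s-s_\pm|<r/4\}.$$
On both discs $|s|=r/2<8$. Define $Y_\pm=\Omega\cap f^{-1}(U_\pm)$. Steps 2 and 3 will show that
$$V=H^1_c(Y_+,\mathcal L(f))\oplus H^1_c(Y_-,\mathcal L(f)).\tag{3}$$

**Step 2: the complement of $\Omega$ contributes nothing.** Outside $\Omega$ we have $|y^2-1|=\max(1,|y|)^2$. Let the disc $|\eta|<1$ act by $y\mapsto y(1+\eta)$ in the Kloosterman case and by $y\mapsto y+\eta$ in the Airy case. The increments of $f$ are
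$$ty^{-1}\big((y^2-1)\eta+\eta^2-\eta^3+\cdots\big),\qquad t\big(3(y^2-1)\eta+3y\eta^2+\eta^3\big).$$
In each series the linear coefficient has maximal absolute value, and this value is at least $r>1$. So the series maps the open unit disc isomorphically onto an open disc of radius greater than 1. Lemmas 3(1) and 2 give $R\Gamma_c(Y\setminus\Omega,\mathcal L(f))=0$.

**Step 3: the rest of $\Omega$ contributes nothing.** Let $D$ be the open disc of radius $r_0=2^{1/4}r^{-1/2}$, acting on $\Omega$ by translation. For a geometric point $y\in\Omega$, write
$$f(y+\eta)-f(y)=A\eta+B\eta^2+R(\eta),\qquad A=tg'(y),\quad B=tg''(y)/2.$$
Here $|B|=r$, and $|R(\eta)|<rr_0^3<1$ on $D$. We will use the identity
$$Q(f)/t=\omega\,tg'^2+g/2.\tag{4}$$

First, $D$ preserves $Y_\pm$. At a point of $Y_\pm$ we have $|g/2|=1$ and $|Q(f)/t|<r/16<1$. By (4), $|tg'^2|=1$, so $|A|=r^{1/2}$. The increment of $f$ thus has absolute value less than $\sqrt2<r/4$.

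Next, suppose that $\mathcal L(f)$ has nonzero cohomology with compact support on the orbit of some $y\in\Omega$. We show that $y\in Y_+\cup Y_-$.

Apply Lemma 3(2) with $v=\sqrt B\,\eta$. On this orbit the sheaf is isomorphic to $\mathcal L((A+\sqrt B)\eta)$. Lemma 3(1) forces $|A+\sqrt B|\le r_0^{-1}$. This holds for both square roots of $B$, so $|A^2-B|\le r_0^{-2}$. Equivalently,
$$|tg'^2-g''/2|\le2^{-1/2}.\tag{5}$$
In particular $|tg'^2|=1$, and hence $|y^2-1|=|g'|=r^{-1/2}<2^{-7/4}$.

Work modulo the elements of absolute value at most $2^{-1/2}$. Then $2\equiv0$ and $(y^2-1)/2\equiv0$, so $\omega\equiv1$. In the two cases,
$$g/2=y^{-1}\Big(1+\frac{y^2-1}2\Big)\qquad\text{or}\qquad g/2=y\Big(-1+\frac{y^2-1}2\Big).$$
Thus $g/2\equiv y\equiv-g''/2$. Now (4) and (5) give
$$|Q(f(y))|\le2^{-1/2}r<r^2/16,$$
where the last inequality uses $r>2^{7/2}$. So $y\in Y_+\cup Y_-$.

Lemma 2 therefore applies to $\Omega\setminus(Y_+\cup Y_-)$. This proves (3).

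**Step 4: the Galois action permutes the summands.** Let $\Gamma_\xi$ be the group of isometric automorphisms $\gamma$ of $C'$ such that

* $\gamma$ restricts on $C$ to an element $\sigma$ of the Weil group of $\mathbb Q_2$, and
* $\gamma(z)=\kappa(\sigma)^2z$.

It surjects onto the Weil group, and the kernel is the absolute Galois group $G_\xi$ of $\mathcal H(\xi)$. It acts on $Y$ by $x\mapsto u^{-1}\gamma(x)$, where $u=\kappa(\sigma)$, and hence on $V$. The induced action on
$$(\operatorname{Sym}^jV)^{G_\xi}=H^0(\xi,\operatorname{Sym}^j\mathcal K)$$
is the twisted action of §3.2.

The action preserves $\Omega$. It also preserves $U_+\sqcup U_-$, because
$$Q(u^{-1}\gamma s)=u^{-2}\gamma\big(Q(s)+(u-1)s/2\big)$$
and $|(u-1)s/2|\le r/2<r^2/16$ on these discs.

The discriminant $\frac14+16z$ has absolute value $|16z|$, which is not a square in the value group of $\mathcal H(\xi)$. So some $\tau\in G_\xi$ exchanges $s_+$ and $s_-$. It exchanges the summands of (3), which are therefore lines.

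Let $\Gamma'\subset\Gamma_\xi$ be the subgroup of index two preserving both lines. Let $\alpha$ and $\beta$ be its characters on them.

**Step 5: the characters.** On $Y_\pm$ we have $|f|<8$. There $\mathcal L(f)$ comes equivariantly from the $\mu_8$-torsor $T_3$, so it is defined over $\mathbb F_\ell$. Consequently $\alpha$ takes values in $\mathbb F_\ell^\times$.

Put $G'=G_\xi\cap\Gamma'$. Through its action on the roots $z^{1/n}$ with $n$ odd, $G'$ is an extension of $\varprojlim_{n\text{ odd}}\mu_n$ by a pro-2 group. An element of $\Gamma'$ lifting an arithmetic Frobenius acts on this quotient by squaring. Since $\alpha$ is invariant under conjugation by $\Gamma'$, its odd-order part is trivial on $G'$. Thus $\alpha(G')$ is a 2-group.

For $\gamma\in\Gamma'$ we have
$$\alpha(\gamma)/\beta(\gamma)=\alpha(\gamma\tau^{-1}\gamma^{-1}\tau)\in\alpha(G').$$
So $\alpha/\beta$ has 2-power order.

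Let $\nu=\langle\sqrt2\rangle$, which takes values in $\mathbb F_\ell^\times$. Lemma 4 gives $\det V=\nu^2$, so $(\alpha/\nu)^2=\alpha/\beta$. Hence $\alpha/\nu$ takes values in the 2-Sylow subgroup $\mu_8$ of $\mathbb F_\ell^\times$.

It follows that $\Gamma_\xi$ acts on $V\otimes\nu^{-1}$ through the group generated by $\operatorname{diag}(\zeta_8,\zeta_8^{-1})$ and the antidiagonal matrix $\tau$ of determinant 1. This group is $\widetilde D_4$. Since $\nu$ is trivial on $G_\xi$, the proposition follows. ∎

## 5. Kloosterman moments

### 5.1. The hypersurface

Following [FSY], let $K\subset\mathbb G_m^k$ be the zero scheme of $G=\sum_i(y_i+y_i^{-1})$. The group $S_k\times\{\pm1\}$ acts on it. Put $\chi=\mathrm{sgn}\boxtimes1$.

We work either analytically with $\mathcal K^{\rm Kl}$, or over $\overline{\mathbb F}_p$ with $\mathrm{Kl}_2$ and the Artin–Schreier sheaf. Künneth and the substitution $z=t^2$, $x_i=ty_i$ give
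$$H^1_c(\mathbb G_m,\operatorname{Sym}^k)=H_c^{k+1}(\mathbb G_m\times\mathbb G_m^k,\mathcal L(tG))^\chi.$$
In characteristic 2 the substitution is a universal homeomorphism and $-1$ acts trivially, so the formula remains valid.

Adding the divisor $t=0$ and applying Lemma 3(3), or its Artin–Schreier analogue, gives an exact sequence
$$H^k_c(\mathbb G_m^k)^\chi\to H^1_c(\mathbb G_m,\operatorname{Sym}^k)\to H_c^{k-1}(K)^\chi(-1)\to H_c^{k+1}(\mathbb G_m^k)^\chi.\tag{6}$$
The outer terms are $\langle1\rangle$ and $\langle p\rangle$.

In the analytic setting, $\mathbb Z_2^\times$ scales $t$ and fixes the $y_i$. So (6) is equivariant for the twisted action on its second term and the **usual** Galois action on its third.

### 5.2. Specialization

Put $\mathsf H(F)=H_c^{k-1}(K_{\overline F},\overline{\mathbb Q}_\ell)^\chi(-1)$. We use the following facts about $\mathrm{Kl}_2$ from [Ka1]. It has geometric monodromy $\mathrm{SL}_2$ and determinant $\overline{\mathbb Q}_\ell(-1)$. At 0 it is tame and unipotent, with invariants $\langle1\rangle$. At $\infty$ it is totally wild, with Swan conductor 1.

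Over $\overline{\mathbb F}_p$, the first map of (6) is injective, because $H_c^{k-2}(K)=0$ for this affine hypersurface. The last is surjective, because $H^2_c(\mathbb G_m,\operatorname{Sym}^k\mathrm{Kl}_2)=0$.

Let $P_p$ be the middle cohomology, which is pure of weight $k+1$. Let $B_p$ be the inertia invariants of $\operatorname{Sym}^k\mathrm{Kl}_2$ at $\infty$. Up to semisimplification,
$$H^1_c(\mathbb G_m,\operatorname{Sym}^k\mathrm{Kl}_2)=P_p\oplus B_p\oplus\langle1\rangle,\qquad \mathsf H(\mathbb F_p)=P_p\oplus B_p\oplus\langle p\rangle.$$
Comparing traces at large primes and applying Chebotarev gives
$$\mathsf H(\mathbb Q)^{\rm ss}=M_k^{\rm Kl}\oplus\overline{\mathbb Q}_\ell(-k/2)^{\delta}\oplus\overline{\mathbb Q}_\ell(-1).\tag{7}$$

We claim that the specialization map $\mathsf H(\mathbb F_p)\to\mathsf H(\mathbb Q_p)$ is injective for every $p$.

The proper face polynomials of $G$ are sums $\sum_{i\in I}y_i^{\pm1}$. These define smooth hypersurfaces in the torus over $\mathbb Z$. So $K$ has a toric compactification that is smooth near its boundary, and that boundary is a relative normal crossings divisor. Nearby cycles therefore compute the cohomology with compact support of the generic fibre [SGA7, XIII, §2.1].

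Since $K$ is a flat local complete intersection over $\mathbb Z_p$, the shifted vanishing cycle complex $R\Phi[k-1]$ is perverse (Gabber; see [I, §2]). It is supported on the finite set $y_i^2=1$. Hence $R\Phi$ is concentrated in degree $k-1$, which proves the claim.

We conclude that
$$\rho_p\oplus\langle p^{k/2}\rangle^{\delta}\supset P_p\oplus B_p.\tag{8}$$
Note that $\dim M_k^{\rm Kl}=k/2-1-\delta$.

### 5.3. Odd primes

Let $n_p$ and $n_p^+$ be as in Theorem A. Fu and Wan [FW] proved that
$$\dim H_c^1=k/2-n_p,\qquad B_p=\langle p^{k/2}\rangle^{n_p^++\delta}\oplus\langle-p^{k/2}\rangle^{n_p-n_p^+}.$$
Thus $\dim P_p+2n_p=k/2-1-\delta$. Theorem A follows from (8) and Lemma 1.

### 5.4. The prime 2

Yun [Y] determined the monodromy of $\mathrm{Kl}_2$ at $\infty$ in characteristic 2. After twisting by $\langle\sqrt2\rangle^{-1}$, the Weil group has image $\widetilde S_4$ and inertia has image $\widetilde A_4$.

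We recall why. Every quadratic extension of the strictly henselian local field is wild. So a totally wild representation of Swan conductor 1 cannot be induced from such an extension. The inertia image is therefore primitive with a normal 2-Sylow subgroup, and so it is $\widetilde A_4$. Frobenius inverts its tame quotient of order 3, so the full image is $\widetilde S_4$.

Yun also computed the Swan conductor of $\operatorname{Sym}^k\mathrm{Kl}_2$, which is $\lfloor(k+2)/4\rfloor$. Therefore
$$B_2=\langle2^{k/2}\rangle^a\oplus\langle-2^{k/2}\rangle^b,\qquad\dim P_2=\lfloor(k+2)/4\rfloor-1-a-b.$$
By (8), $\rho_2$ contains $P_2\oplus\langle-2^{k/2}\rangle^b$.

Now take a large prime $\ell\equiv9\pmod{16}$. Proposition 7 and Lemma 5 give an equivariant injection
$$\langle2^{k/2}\rangle^{\lfloor k/8\rfloor+\delta}\hookrightarrow H^1_c(\mathbb G_m,\operatorname{Sym}^k\mathcal K^{\rm Kl}).$$
Since $2^{k/2}\not\equiv1\pmod\ell$, the sequence (6) maps this subspace injectively into $H_c^{k-1}(K_C^{\rm an},E)^\chi(-1)$. By (7) and Lemma 6,
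$$\rho_2\supset P_2\oplus\langle2^{k/2}\rangle^{\lfloor k/8\rfloor}\oplus\langle-2^{k/2}\rangle^b.$$

By (2), $\lfloor k/8\rfloor+b=a+b+c-\delta=\lfloor k/6\rfloor$. Moreover
$$\begin{aligned}\dim P_2+2(a+b+c-\delta)&=\lfloor(k+2)/4\rfloor-1+(a+b+2c)-2\delta\\&=k/2-1-\delta.\end{aligned}$$
Lemma 1 applies. This proves Theorem A for Kloosterman moments. ∎

## 6. Airy moments

Put $n=k-3=\dim W_{\mathbb Q}$.

### 6.1. Geometry and Hodge numbers

On $e_1=0$ we have $\partial e_3/\partial x_i=e_2+x_i^2$. So the singular points of a geometric fibre of $W$ are the sign vectors $\varepsilon\in\{\pm1\}^k$ lying on it.

Suppose the characteristic is not 2, and normalize $\varepsilon$ so that $m=\sum\varepsilon_i\ge0$. We have
$$e_3(\varepsilon)=m(m^2-3k+2)/6.$$
Hence $\varepsilon$ lies on $W$ exactly when $m=0$ in characteristic zero, when $p\mid m$ in characteristic $p\ge5$, and when $9\mid m$ in characteristic 3.

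On $\sum\eta_i=0$, the quadratic term of $e_3(\varepsilon+\eta)$ is $\sum\varepsilon_i\eta_i^2$. For this form the hyperplane is $\varepsilon^\perp$, and $\varepsilon$ is isotropic. So the singularity is an ordinary double point. Its quadratic form lives on $\varepsilon^\perp/\varepsilon$ and has signed discriminant $(-1)^{m/2}$.

**Lemma 8.** *There is an isomorphism*
$$H^1_c(\mathbb A^1,\operatorname{Sym}^k\mathcal A)^{\mu_3}\cong H^n(W_C^{\rm an},E)^{\rm sgn}(-2)$$
*that carries the twisted Galois action to the usual one.*

*Proof.* By Künneth, the left side is the sign and $\mu_3$-invariant part of
$$H_c^{k+1}\big(\mathbb A^{k+1},\mathcal L(\textstyle\sum x_i^3-3\lambda e_1)\big).$$
Let $Z=\{e_1=0\}\subset\mathbb A^k$. Applying Lemma 3(3) in the variable $\lambda$ turns this group into $H_c^{k-1}(Z,\mathcal L(3e_3))(-1)$.

The quotient $(Z\setminus0)/\mu_3$ is the complement of the zero section in the line bundle $\mathcal O(-3)$ over $\mathbb P(Z)$. The function $3e_3$ is linear on its fibres. Neither the origin nor the zero section contributes to the sign component. A second application of Lemma 3(3) gives the isomorphism. Finally, $\mathbb Z_2^\times$ acts trivially on $\mathbb P(Z)$. ∎

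This proof uses only Künneth, localization and the analogue of Lemma 3(3). It therefore also applies to exponential mixed Hodge structures (see [FSY, Appendix]). There the $\mu_3$-invariant part is the classical part of [SY], because the monodromy of a homogeneous cubic is scalar multiplication by a cube root of unity.

By [SY, Theorem 1.1], the Hodge types of weight $k+1$ in the Airy cohomology have multiplicity one. Their smaller indices are $(k+2i)/3$ for $0<i<k/4$. There is one further class, of a different weight, if $4\mid k$. The classical part consists of the integral indices. Hence
$$\dim H^n(W_{\overline{\mathbb Q}})^{\rm sgn}=2\,\#J^{\rm Ai}+\delta,$$
and its pure quotient, twisted by $(-2)$, has the Hodge types listed in §1.1.

The exceptional divisors of $\widetilde W$ are split quadrics of even dimension $n-1$. So $H^n(W)\to H^n(\widetilde W)$ is surjective, and its kernel is a sum of copies of $\mathbb Q_\ell(-(n-1)/2)$. Therefore
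$$\big(H^n(W_{\overline{\mathbb Q}})^{\rm sgn}(-2)\big)^{\rm ss}=M_k^{\rm Ai}\oplus\mathbb Q_\ell(-k/2)^{\delta}.\tag{9}$$
Since $\widetilde W$ is smooth and projective of odd dimension, $M_k^{\rm Ai}$ satisfies the hypotheses of §2.1.

### 6.2. The prime 2

Take a large prime $\ell\equiv9\pmod{16}$, and let $V$ be the stalk of $\mathcal K^{\rm Ai}$ from §4. Apply Lemma 5 to $\operatorname{Sym}^k\mathcal A$ at the point $|\lambda|=r^{2/3}$ above $\xi$, and take $\mu_3$-invariants. Proposition 7 and Lemma 8 give an equivariant map
$$(\operatorname{Sym}^kV)^{\widetilde D_4}=\langle2^{k/2}\rangle^{a+c}\longrightarrow H^n(W_C^{\rm an},E)^{\rm sgn}(-2).\tag{10}$$
Call its kernel $R_k$. Its elements extend to $\mu_3$-invariant sections over the closed disc $\Delta=\{|\lambda|\le r^{2/3}\}$.

**Claim.** $\dim R_k\le a$.

First, $R_{18}\neq0$. Indeed, for $k=18$ both sides of (10) have dimension two. Frobenius has determinant $2^{18}$ on the source and, by the symplectic pairing, $2^{19}$ on the target.

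Let $H\subset\mathrm{SL}(V)$ be the subgroup fixing $R_{18}$ and $R_k$ pointwise. It contains $\widetilde D_4$.

It also contains an element of order 3. Since $\mathcal A$ is locally constant and $\Delta$ is connected, the stalk together with the values of our sections has the same isomorphism type at every geometric point of $\Delta$. At $\lambda=0$, the group $\mu_3$ fixes these values. It acts on the stalk $H^1_c(\mathbb A^1,\mathcal L(x^3))$ with determinant 1 by Lemma 4. This action is nontrivial, because its invariants are $H^1_c(\mathbb A^1,\mathcal L)=0$.

Let $X_1,X_2$ be a basis of $V$ adapted to (3). A nonzero element of $R_{18}$ is a binary form whose set of zeros is stable under $\widetilde D_4$. If it had at most two distinct zeros, it would be a multiple of $X_1^9X_2^9$, which is not invariant. So $H/\{\pm1\}$ acts faithfully on a set of at most 18 points. Thus $H$ is finite of order prime to $\ell$.

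Since $H$ is nonabelian and has elements of orders 8 and 3, the classification of finite subgroups of $\mathrm{SL}_2$ leaves only $\widetilde S_4$ and the groups $\widetilde D_{12d}$. The latter have no nonzero invariant of degree 18. So $H=\widetilde S_4$, which proves the claim.

The image of (10) therefore has dimension at least $c$. By (9) and Lemma 6, $\rho_2$ contains $\langle2^{k/2}\rangle^{c-\delta}$. By (2),
$$c-\delta=\lfloor k/4\rfloor-\lfloor k/6\rfloor-\delta=\#J^{\rm Ai}=\tfrac12\dim M_k^{\rm Ai}.$$
Lemma 1 with $P=0$ proves Theorem A at 2.

### 6.3. Odd primes

For $p\ge5$ the following computation is equivalent to that of [C]. The integral model $W$ makes it work at 3 as well.

**Lemma 9.** *For odd $p$, the dimension of $H^{n+1}(W_{\overline{\mathbb F}_p})^{\rm sgn}$ is $h_k$ if $p=5$, and zero otherwise.*

*Proof.* For $p\ge5$, let $\mathbf B=\mathbb G_a^2$ and $\varphi(x)=(x,x^3)$. For $p=3$, let $\mathbf B$ be the group of Witt vectors of length two, and let $\varphi(x)=[x]$ be the Teichmüller lift. In the latter case
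$$\textstyle\sum_i[x_i]=(e_1,\,e_3-e_1e_2).$$
In both cases the affine cone over $W$ is defined by $\sum_i\varphi(x_i)=0$.

Let $q$ be a power of $p$. A character $\theta$ of $\mathbf B(\mathbb F_q)$ gives, through $\varphi$, a rank one sheaf on $\mathbb A^1$. Call $\theta$ primitive if it does not factor through the first coordinate.

For primitive $\theta$ the Swan conductor is 3. So $V_\theta=H^1_c$ has dimension two and weight one. The symmetry $x\mapsto-x$ shows that Frobenius has determinant $q$. The $V_\theta$ are the stalks of a lisse sheaf on $\mathbb G_m\times\mathbb A^1$; these are Katz's super-even families [Ka2].

Imprimitive characters contribute nothing to the sign component. Orthogonality of characters and Künneth give
$$(q-1)\sum_i(-1)^i\operatorname{tr}\big(\mathrm{Frob}_q\mid H^i(W_{\overline{\mathbb F}_p})^{\rm sgn}\big)=q^{-2}\sum_{\theta\text{ primitive}}\operatorname{tr}\big(\mathrm{Frob}_q\mid\operatorname{Sym}^kV_\theta\big).\tag{11}$$

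For $p\ge5$ the family is that of the sums $\sum_x\psi(ux^3+vx)$. On $v\ne0$ it is the pullback of the modified Airy sheaf of [C] along $(u,v)\mapsto-v^3/3u$, a map with connected fibres. Its geometric monodromy is therefore $\mathrm{SL}_2$ for $p>5$ and binary icosahedral for $p=5$ (Katz, Katz–Tiep; see [C, Proposition 4.4]).

For $p=3$ the monodromy is also $\mathrm{SL}_2$. To see this, restrict to the line of characters indexed by the Witt vectors $(1,v)$. Up to Frobenius pullback, the family there is the Fourier transform of a rank one sheaf, so it is geometrically irreducible. It is not induced, since $\mathbb A^1_{\overline{\mathbb F}_3}$ has no connected étale double cover.

If its monodromy were finite and primitive, every Frobenius would normalize it and so would have projective order at most 5. Then $\operatorname{tr}^2/\det$ would lie in $\mathbb Q(\sqrt5)$. But at $v=0$, $q=3$, this ratio is the cubic irrationality $(1+\zeta_9+\zeta_9^{-1})^2/3$. So the monodromy is $\mathrm{SL}_2$.

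Let $h$ be the dimension of the monodromy invariants in $\operatorname{Sym}^k$. It is $h_k$ for $p=5$ by Molien's formula, and zero otherwise. Both monodromy groups are their own normalizers in $\mathrm{SL}_2$. By Deligne's estimates, the right side of (11) is therefore
$$hq^{k/2}+O(q^{(k-1)/2}).$$

Since $W$ is a hypersurface with isolated singularities, only $H^n$ and $H^{n+1}$ can have a sign component. The former has weights at most $n$. The latter equals intersection cohomology, so it is pure of weight $n+1$. Letting $q$ run through the powers of $p$ gives $\dim H^{n+1}(W_{\overline{\mathbb F}_p})^{\rm sgn}=h$. ∎

Taking $p$ large shows that $H^{n+1}(W_{\overline{\mathbb Q}})^{\rm sgn}=0$. We now apply the theory of ordinary double points [SGA7, XV] to $W_{\mathbb Z_p}$.

Near a node with $m=0$, the family is étale locally a nondegenerate quadratic cone over $\mathbb Z_p$. It has no vanishing cycles there.

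At a node with $m>0$, the vanishing cycles form a line in degree $n$. This line is the primitive middle cohomology of the tangent quadric, twisted by $(-1)$. Transpositions in the stabilizer $S_{(k+m)/2}\times S_{(k-m)/2}$ act on the tangent space as reflections, so the stabilizer acts on the line by the sign character. Each orbit of such nodes thus contributes one line to the sign component.

We obtain the exact sequence
$$\begin{aligned}0\to H^n(W_{\overline{\mathbb F}_p})^{\rm sgn}(-2)\to H^n(W_{\overline{\mathbb Q}_p})^{\rm sgn}(-2)&\to\bigoplus_m\Big\langle\Big(\frac{-1}p\Big)^{m/2}p^{k/2+1}\Big\rangle\\&\to H^{n+1}(W_{\overline{\mathbb F}_p})^{\rm sgn}(-2)\to0.\end{aligned}$$
Here $0<m\le k$, and $m$ runs over the multiples of $2p$ if $p\ge5$, or of 18 if $p=3$.

By (9), $\rho_p$ is unramified and has weights at most $k+2$. By Lemma 9, its weight $k+2$ part is
$$\langle p^{k/2+1}\rangle^{n_p^+}\oplus\langle-p^{k/2+1}\rangle^{n_p-n_p^+},$$
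with the multiplicities in Theorem A. Its weight $k+1$ part is that of the special fibre. Purity determines the rest. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

By §2.1 the completed $L$-function satisfies the standard functional equation. It remains to read off the local constants.

The representation $\mathrm{St}_p^\pm$ has conductor exponent 1, Euler factor $(1\mp p^{k/2-s})^{-1}$ and root number $\mp1$. The unramified summand $P_p$ has conductor exponent 0 and root number 1. So the finite places give the conductor $\mathfrak N$, the stated Euler product, and the sign $(-1)^{\sum_pn_p^+}$.

At infinity, each $j\in J$ contributes the factor $\Gamma_{\mathbb C}(s-2j)$ and the root number
$$i^{(k+1-2j)-2j+1}=i^{k+2}=(-1)^\delta.$$
This proves the functional equation.

In the Kloosterman case $\#J=k/4-1$ when $4\mid k$. So $\delta\cdot\#J$ is odd exactly when $8\mid k$, and the sign is $(-1)^{t_k}$ with $t_k$ as in (1). By the duplication formula, our gamma factor agrees up to a constant with the one in [FSY]. ∎
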